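\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dotp}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\phi}{\varphi}
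\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A single-scale proof of spectral stability]{A single-scale proof of spectral stability for empirical metric-measure Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divol recently proved that, given $n$ i.i.d.\ samples from a coarse PI measure $\mu$, the graph Laplacian with bandwidth $h$ recovers the well-separated eigenvalues of its population counterpart, up to order $h^{-2}$, with relative error $1/\sqrt{nv_\mu(h)}$. Here $v_\mu(h)$ is the infimum of the masses of balls of radius $h$. His proof goes through a multiscale Poincar\'e inequality, built on H\"older splines and random dyadic cubes. We give a short and elementary proof that uses one partition of the space. Tested against a step function, the residual of an eigenfunction is a sum of errors on the fluxes between neighboring cells and of errors on the bins of a histogram, and both are controlled by their variances. The resulting theorem is also stronger: the Poincar\'e constant disappears from the error bound and from the condition on the sample size.
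\end{abstract}
\maketitle

\section{Introduction}

\subsection{Graph Laplacian operators}

A histogram whose bins have mass at least $v$ has relative variance at most $1/(nv)$. This is checked one bin at a time, and the way the bins are arranged is irrelevant. An eigenvalue of a graph Laplacian is a global quantity, and the known proof that it obeys the same bound, due to Divol \cite{Div26}, examines the space at every scale between the bandwidth and the diameter. We show that it can also be treated one bin at a time.

Our setting is that of \cite{Div26}. Let $\mu$ be a Borel probability measure on a Polish metric space $(\X,\rho)$, whose support has at least two points. Let $\mu_n$ be the empirical measure of $n$ independent samples $X_1,\dots,X_n$ from $\mu$. Fix a function $\eta:[0,+\infty)\to[0,1]$ such that
\begin{equation}\label{eq:eta}\tag{N}
\eta \text{ is continuous},\qquad \eta\geq 1/2\text{ on }[0,1/2],\qquad \eta=0\text{ on }[1,+\infty),
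\end{equation}
and call $\omega$ its modulus of continuity. For a bandwidth $h>0$ and a probability measure $\nu$, set
\[
\eta^h_\nu(x)=\int\eta(\rho(x,y)/h)\dd\nu(y),\qquad
K^h_\nu(x,y)=\frac{h^{-2}\,\eta(\rho(x,y)/h)}{\sqrt{\eta^h_\nu(x)\eta^h_\nu(y)}},
\]
and $\Delta^h_\nu u(x)=2\int K^h_\nu(x,y)(u(y)-u(x))\dd\nu(y)$. The graph Laplacian is $\Delta^h_{\mu_n}$. For every measure $\nu$ met below, the kernel is bounded on the support of $\nu$. Hence $-\Delta^h_\nu$ is bounded, self-adjoint and nonnegative on $\Ltwo(\nu)$, with Dirichlet form
\[
\cE_\nu(u,u')=\dotp{-\Delta^h_\nu u,u'}_\nu=\int K^h_\nu\,\nabla u\,\nabla u'\dd\nu^{\otimes2},\qquad\text{where }\nabla u(x,y)=u(x)-u(y).
\]
We write $\cE_\nu(u)=\cE_\nu(u,u)$, and $\|\cdot\|_\nu$ for the norm of $\Ltwo(\nu)$.

Call $\lambda^h_{\infty,\nu}$ the bottom of the essential spectrum of $-\Delta^h_\nu$, or its largest eigenvalue when $\Ltwo(\nu)$ has finite dimension. The sequence $\lambda^h_{0,\nu}\leq\lambda^h_{1,\nu}\leq\cdots$ lists with multiplicity the eigenvalues strictly below $\lambda^h_{\infty,\nu}$, followed by copies of $\lambda^h_{\infty,\nu}$ if these run out. The min--max principle \cite[Section~4.5]{Dav95} says that $\lambda^h_{k,\nu}$ equals
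\begin{equation}\label{eq:minmax}
\Lambda_k(\nu)=\inf_{\substack{S\subseteq \Ltwo(\nu)\\ \dim S=k+1}}\ \sup_{u\in S\setminus\{0\}}\frac{\cE_\nu(u)}{\|u\|_\nu^2}
\end{equation}
whenever $k<\dim\Ltwo(\nu)$. For other values of $k$, we have $\Lambda_k(\nu)=\inf\emptyset=+\infty$.

\subsection{Coarse PI measures}

Let $B(x,s)$ denote an open ball, and let $v_\mu(h)=\inf_{x\in\X}\mu(B(x,h))$. Following \cite{Div26}, we write $\mu\in\PI_r(C_\D,C_{\PI},\kappa)$ if every ball $B=B(x,s)$ with $s\geq r$ satisfies
\begin{align}
\mu(B)&\leq C_\D\,\mu(B(x,s/2)),\label{eq:doubling}\\
\int_B|u-u_B|^2\dd\mu&\leq C_{\PI}\,s^2\int_{B(x,\kappa s)}\Lip_{\mu,r}[u]^2\dd\mu\label{eq:PI}
\end{align}
for all locally bounded measurable $u$. Here $u_B$ is the mean of $u$ on $B$, and $\Lip_{\mu,r}[u](z)$ is the $\mu$-essential supremum of $|u(z)-u(\cdot)|/r$ on $B(z,r)$.

\subsection{Main theorem}

\begin{theorem}\label{thm}
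Given $C_\D,\kappa\geq1$ and $\gamma\in(0,1]$, there are $\beta,C_0,C_1>0$, depending only on $C_\D$, $\kappa$, $\gamma$ and $\omega$, with the following property. Suppose that $h>0$, that $\mu\in\PI_{\beta h}(C_\D,C_{\PI},\kappa)$ for some $C_{\PI}>0$, and that $n\geq1$ satisfies $nv_\mu(h)\geq C_1\log n$. Then, for every $\ell\geq1$ with
\[
\min_{k\neq\ell}|\lambda^h_{k,\mu}-\lambda^h_{\ell,\mu}|\geq\gamma\lambda^h_{\ell,\mu}\qquad\text{and}\qquad C_0\lambda^h_{\ell,\mu}\leq h^{-2},
\]
we have
\begin{equation}\label{eq:main}
\E\big[(\lambda^h_{\ell,\mu_n}-\lambda^h_{\ell,\mu})^2\big]\leq \frac{C_0\,(\lambda^h_{\ell,\mu})^2}{nv_\mu(h)}.
\end{equation}
\end{theorem}

This contains the main theorem of \cite{Div26}, which assumes $nv_\mu(h)\geq C_1\log(n(1+C_{\PI}))$ and has an additional factor $1+C_{\PI}$ on the right of \eqref{eq:main}.

Here is the idea of the proof. Let $\phi$ be an eigenfunction of $-\Delta^h_\mu$ for $t=\lambda^h_{\ell,\mu}$. As in \cite{GTLV25,Div26}, the main task is to bound the residual
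\[
u\longmapsto\cE_{\mu_n}(\phi,u)-t\dotp{\phi,u}_{\mu_n}
\]
in terms of $\cE_{\mu_n}(u)+t\|u\|^2_{\mu_n}$. Both papers decompose $u$ over all scales and control each component by a Poincar\'e inequality. We avoid this by using that the residual is already in divergence form. Cut $\X$ into cells of size $\beta h$ and replace $u$ by its cell averages $f_Q$. Up to two local errors, the residual becomes
\[
\sum_{Q\sim Q'}F_{QQ'}\,(f_Q-f_{Q'})-t\sum_QH_Q\,f_Q,
\]
where $F_{QQ'}$ is the sampling error on the flux of $\phi$ between two neighboring cells, and $H_Q$ is the sampling error on $\int_Q\phi\dd\mu$. The energy of $u$ controls the differences $f_Q-f_{Q'}$, and its $\Ltwo$-norm controls the values $f_Q$. After the Cauchy--Schwarz inequality, only the second moments of $F_{QQ'}$ and $H_Q$ remain to be computed.

We therefore need no multiscale inequality, splines, random cubes, inverse Gram matrices or volume growth estimates, and we do not have to show that $\mu_n$ is a coarse PI measure. The same partition replaces the transport plans of \cite{Div26} when the indices of the two spectra are matched, and no continuity estimate on $\phi$ is required. The only results used without proof are the min--max principle and Chernoff's bound for binomial variables.

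\begin{remark}
Inequality \eqref{eq:PI} is applied once, to an indicator function, in order to connect points by chains (Lemma~\ref{lem:chain}). Such chains obviously exist in a geodesic space. On a geodesic space, Theorem~\ref{thm} thus holds under the doubling condition \eqref{eq:doubling} alone.
\end{remark}

\subsection{Related work}

Spectral consistency at a fixed bandwidth was proved by von Luxburg, Belkin and Bousquet \cite{vLBB08}. Burago, Ivanov and Kurylev compared spectra by combining the min--max principle with cell averages \cite{BIK14} and with transport plans \cite{BIK19}; see also \cite{GTGHS20}. Section~\ref{sec:crude} is an instance of their method. Sharpening such a rough comparison with a residual estimate is the strategy of Calder and Garc\'ia Trillos \cite{CGT22}. Measuring the residual in a negative Sobolev norm is the approach of Garc\'ia Trillos, Li and Venkatraman \cite{GTLV25}, who draw on quantitative homogenization (see \cite{AV23}). For uniform samples on smooth manifolds, first-order expansions of the eigenvalues were recently obtained by Bae and Polonik \cite{BP26}.

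The closest work is \cite{Div26}, which contains the only earlier proof known to us in the present generality. We keep its overall plan and its choice of dual norm. Several of our auxiliary steps are versions of steps found there, and are proved again in full. Lemmas~\ref{lem:chain} and~\ref{lem:range} and Proposition~\ref{prop:crude} correspond to its Lemmas~2.3 and~3.7 and Proposition~3.3. The two local errors $Z_1$ and $Z_2$ below are treated in its Appendix~A and Lemma~5.4. The spectral inequalities \eqref{eq:matching} and \eqref{eq:spectral} correspond to its Lemmas~6.3 and~6.1, and belong to relative perturbation theory \cite{Ips98}.

Our contribution is the decomposition \eqref{eq:identity}, which takes the place of the multiscale analysis. The underlying device, summing by parts and estimating errors on fluxes, is classical in the analysis of finite volume schemes \cite{EGH00}. Here it is applied to sampling errors.

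\subsection{Organization of the article}

Section~\ref{sec:PI} extracts from the coarse PI condition the connectivity that we need. Section~\ref{sec:crude} introduces the partition and compares the two spectra roughly. The residual is bounded in Section~\ref{sec:residual}. Section~\ref{sec:proof} deduces Theorem~\ref{thm} and a bound on eigenfunctions.

\section{Connectivity of coarse PI measures}\label{sec:PI}

Theorem~\ref{thm} is unchanged when $\rho$ is replaced by $\rho/h$, so we take $h=1$ and drop it from the notation. The case $n=1$ is trivial, since $\Delta_{\mu_1}=0$ and $v_\mu(1)\leq1$. From now on $n\geq2$ and $\mu\in\PI_\beta(C_\D,C_{\PI},\kappa)$, where $\beta\leq1/8$ will be chosen in Proposition~\ref{prop:crude}. We write
\[
K=K_\mu,\qquad V(x)=\mu(B(x,1)),\qquad v=\inf V.
\]
By taking $C_1\geq2$, we ensure that $nv\geq1$. Until $\beta$ is chosen, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $C_\D$ and $\kappa$, and those in $\lesssim_\beta$ may also depend on $\beta$.

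Since $B(x,b)\subseteq B(y,2b)$ when $\rho(x,y)\leq b$, iterating \eqref{eq:doubling} gives
\begin{equation}\label{eq:balls}
\mu(B(x,b))\leq C_\D^{\lceil\log_2(2b/a)\rceil}\mu(B(y,a))\qquad\text{if }\beta/2\leq a\leq b\text{ and }\rho(x,y)\leq b.
\end{equation}
In particular, balls of radius $\beta/2$ have positive mass. Together with \eqref{eq:eta}, this yields
\begin{equation}\label{eq:kernel}
\eta_\mu\asymp V,\qquad
\frac{\one_{\rho(x,y)\leq1/2}}{V(x)}\lesssim K(x,y)\lesssim\frac{\one_{\rho(x,y)<1}}{V(x)},\qquad
m(x):=\int K(x,y)\dd\mu(y)\asymp1.
\end{equation}
A \emph{chain} of length $L$ is a sequence $x_0,\dots,x_L$ with $\rho(x_{i-1},x_i)<1/4$ for all $i$.

\begin{lemma}\label{lem:chain}
Any two points of $\X$ are joined by a chain. Points at distance less than $2$ are joined by a chain of length $N$, where $N\geq2$ depends only on $C_\D$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $s\geq2$ and $\rho(x,y)<s$. Let $U$ be the open set of endpoints of chains that start at $x$ and stay in $B(x,3\kappa s)$. For $z\in B(x,2\kappa s)$, the function $\one_U$ is constant on $B(z,\beta)$. By \eqref{eq:PI}, it is therefore almost everywhere constant on $B(x,2s)$. This ball contains $B(x,1/4)\subseteq U$ and $B(y,1/4)$, which both have positive mass. So $U$ meets $B(y,1/4)$, and $y\in U$.

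For $s=2$, take a shortest such chain. The balls $B(x_{2i},1/8)$ are disjoint subsets of $B(x,7\kappa)$, and each has mass $\gtrsim\mu(B(x,7\kappa))$ by \eqref{eq:balls}. The length is thus bounded by some $N$ as in the statement, and repeating a point makes it equal to $N$.
\end{proof}

It follows that enlarging the range of the kernel costs only a constant factor in the energy. Define
\[
J(x,y)=\frac{\one_{\rho(x,y)<2}}{V(x)},\qquad \cD(u)=\int J\,(\nabla u)^2\dd\mu^{\otimes2}.
\]

\begin{lemma}\label{lem:range}
For all $u\in\Ltwo(\mu)$, we have $\cD(u)\lesssim\cE_\mu(u)$.
\end{lemma}

\begin{proof}
Let $p(z_0,\dots,z_N)=\prod_{i=1}^NK(z_{i-1},z_i)$. If $\rho(z_0,z_N)<2$, join $z_0$ to $z_N$ by a chain $x_0,\dots,x_N$. The balls $B(x_i,1/8)$ have mass $\gtrsim V(z_0)$. When $z_i\in B(x_i,1/8)$ for $0<i<N$, we have $p\gtrsim V(z_0)^{-N}$ by \eqref{eq:balls} and \eqref{eq:kernel}. Hence $J(z_0,z_N)\lesssim\int p\dd\mu(z_1)\cdots\dd\mu(z_{N-1})$. Since $\nabla u(z_0,z_N)^2\leq N\sum_i\nabla u(z_{i-1},z_i)^2$, we get
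\[
\cD(u)\lesssim\sum_{i=1}^N\int\nabla u(z_{i-1},z_i)^2\,p\dd\mu^{\otimes(N+1)}\leq N(\sup m)^{N-1}\cE_\mu(u).
\]
In the last step, the variables other than $z_{i-1}$ and $z_i$ are integrated out from the two ends.
\end{proof}

\section{Crude spectral stability through cell averages}\label{sec:crude}

Take a maximal set of points at mutual distances at least $\beta$. It is finite, because the balls of radius $\beta/2$ around its points are disjoint and have mass $\gtrsim_\beta v$. Assign each point of $\X$ to the nearest point $z$ of this set, breaking ties in a fixed order. This partitions $\X$ into Borel \emph{cells} $Q$ with $B(z,\beta/2)\subseteq Q\subseteq B(z,\beta)$.

Write $Q\sim Q'$ if $Q\neq Q'$ and $\rho<1$ somewhere on $Q\times Q'$. In that case $\rho<2$ on all of $Q\times Q'$. Sums over $Q\sim Q'$ run over ordered pairs. By \eqref{eq:balls},
\begin{equation}\label{eq:cells}
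\mu(Q')\gtrsim_\beta V(x)\geq\max(v,\mu(Q))\qquad\text{if }x\in Q,\text{ and }Q'=Q\text{ or }Q'\sim Q.
\end{equation}
A \emph{step function} $f$ takes a constant value $f_Q$ on each cell $Q$. For such a function, \eqref{eq:cells} and Lemma~\ref{lem:range} give
\begin{equation}\label{eq:graph}
\sum_{Q\sim Q'}\mu(Q)(f_Q-f_{Q'})^2\lesssim_\beta\cD(f)\lesssim\cE_\mu(f).
\end{equation}

\begin{definition}
A probability measure $\nu$ is \emph{balanced} if $|\nu(Q)-\mu(Q)|\leq\beta\mu(Q)$ for every cell $Q$. For $u\in\Ltwo(\nu)$, we then let $P_\nu u$ be the step function whose value on each cell is the $\nu$-average of $u$ on that cell.
\end{definition}

Note that $\mu$ itself is balanced, and that $P_\nu$ is an orthogonal projection in $\Ltwo(\nu)$.

\begin{lemma}\label{lem:average}
Let $\delta=\beta+\omega(4\beta)$. There is a constant $C_2$, depending only on $C_\D$ and $\kappa$, such that if $C_2\delta\leq1/2$, then for every balanced $\nu$, every step function $f$ and every $u\in\Ltwo(\nu)$,
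\begin{enumerate}[(a)]
\item $|\eta_\nu/\eta_\mu-1|\leq C_2\delta$ on $\X$;
\item $\cE_\nu(f)\leq(1+C_2\delta)\,\cE_\mu(f)$;
\item $\cE_\nu(u)\geq(1-C_2\delta)\,\cE_\mu(P_\nu u)$;
\item $\|u-P_\nu u\|_\nu^2\lesssim_\beta\cE_\nu(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ share a cell, and let $y,y'$ share a cell. Then $|\rho(x',y')-\rho(x,y)|\leq4\beta\leq1/2$, so that
\begin{equation}\label{eq:osc}
|\eta(\rho(x',y'))-\eta(\rho(x,y))|\leq\delta\,\one_{\rho(x,y)<2}.
\end{equation}
Integrate in $(y,y')$ against $\sum_Q\nu(Q)^{-1}\mu_{|Q}\otimes\nu_{|Q}$. The first marginal of this measure is $\mu$, and the second has density $1+O(\beta)$ with respect to $\nu$. As $\mu(B(x,2))\lesssim\eta_\mu(x)$, we obtain $\eta_\nu(x')=(1+O(\delta))\eta_\mu(x)$, which contains (a). The same holds for $y,y'$. Combining this with \eqref{eq:osc} gives $|K_\nu(x',y')-K(x,y)|\lesssim\delta J(x,y)$ for small $\delta$. Now average over $(x,y)$: if $\bar K$ and $\bar J$ denote the $\mu^{\otimes2}$-averages of $K$ and $J$ on a product of cells $Q\times Q'$, then
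\[
\bar K-C\delta\bar J\leq K_\nu\leq\bar K+C\delta\bar J\quad\text{on }Q\times Q',\qquad\text{with }C\lesssim1.
\]
The upper bound gives $\cE_\nu(f)\leq(1+\beta)^2(\cE_\mu(f)+C\delta\cD(f))$. For $f=P_\nu u$, Jensen's inequality gives
\[
\int_{Q\times Q'}K_\nu(\nabla u)^2\dd\nu^{\otimes2}\geq\Big(\inf_{Q\times Q'}K_\nu\Big)\nu(Q)\nu(Q')(f_Q-f_{Q'})^2,
\]
whence $\cE_\nu(u)\geq(1-\beta)^2(\cE_\mu(f)-C\delta\cD(f))$. Items (b) and (c) now follow from Lemma~\ref{lem:range}. Finally, $K_\nu\gtrsim_\beta1/\nu(Q)$ on $Q\times Q$ by (a), \eqref{eq:kernel} and \eqref{eq:cells}. Therefore
\[
\|u-P_\nu u\|_\nu^2=\sum_Q\frac1{2\nu(Q)}\int_{Q\times Q}(\nabla u)^2\dd\nu^{\otimes2}\lesssim_\beta\cE_\nu(u).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crude}
One can choose $\beta\in(0,1/8]$ with $C_2\delta\leq1/2$, and $c_0>0$, both depending only on $C_\D$, $\kappa$, $\gamma$ and $\omega$, so that for all balanced $\nu,\nu'$ and all $k\geq0$,
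\[
\Lambda_k(\nu)<c_0\quad\Longrightarrow\quad\Lambda_k(\nu')\leq(1+\gamma/4)\Lambda_k(\nu).
\]
\end{proposition}

\begin{proof}
Let $\Lambda_k(\nu)<a<c_0$, and let $S\subseteq\Ltwo(\nu)$ be a subspace of dimension $k+1$ on which $\cE_\nu(u)\leq a\|u\|_\nu^2$. Call $C_\beta$ the constant in Lemma~\ref{lem:average}(d). For $u\in S$, that lemma and Pythagoras' theorem give
\[
\cE_{\nu'}(P_\nu u)\leq\frac{1+C_2\delta}{1-C_2\delta}\,a\|u\|_\nu^2,\qquad
\|P_\nu u\|_{\nu'}^2\geq\frac{1-\beta}{1+\beta}\,(1-C_\beta c_0)\|u\|_\nu^2.
\]
Choose first $\beta$ and then $c_0<1/C_\beta$ so small that the ratio of the two right-hand sides is at most $(1+\gamma/4)a$. The second inequality shows that $P_\nu S$ has dimension $k+1$ in $\Ltwo(\nu')$. Use this subspace in \eqref{eq:minmax} and let $a$ decrease to $\Lambda_k(\nu)$.
\end{proof}

\emph{We fix $\beta$ and $c_0$ in this way. From now on, implicit constants may depend on $C_\D$, $\kappa$, $\gamma$ and $\omega$, and on nothing else.} The next bound is very rough, and serves only to discard an event of small probability.

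\begin{lemma}\label{lem:gap}
We have $\lambda_{1,\mu}\gtrsim v^3$.
\end{lemma}

\begin{proof}
Let $u\in\Ltwo(\mu)$ have mean zero, and let $f=P_\mu u$. By \eqref{eq:cells}, \eqref{eq:graph} and Lemma~\ref{lem:average}(c), we have $(f_Q-f_{Q'})^2\lesssim\cE_\mu(u)/v$ for $Q\sim Q'$. The graph defined by $\sim$ is connected by Lemma~\ref{lem:chain}, and has $O(1/v)$ vertices. As $f$ has mean zero, $\|f\|_\infty^2\lesssim v^{-3}\cE_\mu(u)$. Lemma~\ref{lem:average}(d) then gives $\|u\|_\mu^2\lesssim v^{-3}\cE_\mu(u)$. We conclude by \eqref{eq:minmax}, since $\dim\Ltwo(\mu)\geq2$ and every two-dimensional subspace contains a nonzero function of mean zero.
\end{proof}

\section{Concentration of the empirical residual}\label{sec:residual}

This section contains the main estimate. Let $G$ be the event that $\mu_n$ is balanced. We shorten the subscript $\mu_n$ to $n$ in kernels, energies, norms and inner products.

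\begin{proposition}\label{prop:residual}
Let $\phi$ be a Borel function with $\|\phi\|_\mu=1$ and $-\Delta_\mu\phi=t\phi$ in $\Ltwo(\mu)$, where $t>0$. There is a random variable $R\geq0$ with $\E[R^2]\lesssim1/(nv)$ such that, almost surely on $G$, for all $u\in\Ltwo(\mu_n)$,
\begin{equation}\label{eq:residual}
|\cE_n(\phi,u)-t\dotp{\phi,u}_n|\leq R\sqrt t\,\big(\cE_n(u)+t\|u\|_n^2\big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The flux $g=K\nabla\phi$ is antisymmetric. By the eigenvalue equation and \eqref{eq:kernel},
\begin{equation}\label{eq:flux}
2\int g(x,y)\dd\mu(y)=t\phi(x),\qquad\int g^2\dd\mu^{\otimes2}\lesssim\frac{\cE_\mu(\phi)}v=\frac tv.
\end{equation}
The first identity holds for $\mu$-almost every $x$, and so almost surely at every sample point. Introduce the sampling errors
\begin{align*}
\zeta(x)&=\frac{\eta_{\mu_n}(x)}{\eta_\mu(x)}-1,& w(x)&=2\int g(x,y)\dd(\mu_n-\mu)(y),\\
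F_{QQ'}&=\int_{Q\times Q'}g\dd(\mu_n^{\otimes2}-\mu^{\otimes2}),& H_Q&=\int_Q\phi\dd(\mu_n-\mu).
\end{align*}

\emph{Step 1: summation by parts.} Assume that $G$ holds. Let $u\in\Ltwo(\mu_n)$ and $f=P_{\mu_n}u$. By antisymmetry and \eqref{eq:flux},
\[
\dotp{w,u}_n=\int g\,\nabla u\dd\mu_n^{\otimes2}-t\dotp{\phi,u}_n.
\]
Write the same formula for $f$, and subtract from it the identity $0=\int g\,\nabla f\dd\mu^{\otimes2}-t\dotp{\phi,f}_\mu$. Since $g\,\nabla f$ vanishes on $Q\times Q'$ unless $Q\sim Q'$, this identifies $\dotp{w,f}_n$ with the second line of the following decomposition:
\begin{equation}\label{eq:identity}
\begin{split}
\cE_n(\phi,u)-t\dotp{\phi,u}_n={}&\int(K_n-K)\nabla\phi\,\nabla u\dd\mu_n^{\otimes2}+\dotp{w,u-f}_n\\
&+\sum_{Q\sim Q'}F_{QQ'}(f_Q-f_{Q'})-t\sum_QH_Qf_Q.
\end{split}
\end{equation}

\emph{Step 2: the Cauchy--Schwarz inequality.} Define nonnegative random variables, which do not involve $u$, by
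\begin{align*}
Z_1^2&=\int\zeta(x)^2K(x,y)\nabla\phi(x,y)^2\dd\mu_n^{\otimes2}(x,y),& Z_2^2&=\|w\|_n^2,\\
Z_3^2&=\sum_{Q\sim Q'}\frac{F_{QQ'}^2}{\mu(Q)},& Z_4^2&=t\sum_Q\frac{H_Q^2}{\mu(Q)}.
\end{align*}
We have $K_n=K\,(1+\zeta(x))^{-1/2}(1+\zeta(y))^{-1/2}$, and $|\zeta|\leq1/2$ by Lemma~\ref{lem:average}(a). Hence $|K_n-K|\lesssim(|\zeta(x)|+|\zeta(y)|)\sqrt{KK_n}$, and the first term of \eqref{eq:identity} is $O(Z_1\cE_n(u)^{1/2})$. The second is $O(Z_2\cE_n(u)^{1/2})$ by Lemma~\ref{lem:average}(d). The third is $O(Z_3\cE_n(u)^{1/2})$ by \eqref{eq:graph} and Lemma~\ref{lem:average}(c). The fourth is $O(Z_4\sqrt t\,\|u\|_n)$, because $\|f\|_\mu\lesssim\|f\|_n\leq\|u\|_n$. So \eqref{eq:residual} holds with $R$ a constant multiple of $(Z_1+Z_2+Z_3+Z_4)/\sqrt t$.

\smallskip
\emph{Step 3: second moments.} It remains to check that $\E[Z_i^2]\lesssim t/(nv)$ for each $i$. The event $G$ plays no role here.

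\smallskip
$\bullet$ Given $X_1$ and $X_2$, the number $\eta_{\mu_n}(X_1)$ is an average of $n$ terms in $[0,1]$. Two of them are fixed, and the others are independent with mean $\eta_\mu(X_1)\gtrsim v$. Since $nv\geq1$,
\[
\E[\zeta(X_1)^2\mid X_1,X_2]\leq\frac1{n\eta_\mu(X_1)}+\frac4{n^2\eta_\mu(X_1)^2}\lesssim\frac1{nv}.
\]
The diagonal terms of the double sum $Z_1^2$ vanish, so $\E[Z_1^2]\lesssim\cE_\mu(\phi)/(nv)=t/(nv)$.

\smallskip
$\bullet$ Given $X_1=x$, and because $g(x,x)=0$, the variable $w(X_1)/2$ has mean $-\frac1n\int g(x,\cdot)\dd\mu$ and variance at most $\frac{n-1}{n^2}\int g(x,\cdot)^2\dd\mu$. By \eqref{eq:flux},
\[
\E[Z_2^2]=\E[w(X_1)^2]\leq\frac4n\int g^2\dd\mu^{\otimes2}\lesssim\frac t{nv}.
\]

\smallskip
$\bullet$ Fix $Q\sim Q'$. For $i\neq j$, let $Y_{ij}=(g\one_{Q\times Q'})(X_i,X_j)$, and let $\sigma^2=\E[Y_{12}^2]$. Then $F_{QQ'}=n^{-2}\sum_{i\neq j}Y_{ij}-\E[Y_{12}]$, so that $|\E[F_{QQ'}]|\leq\sigma/n$. The covariance of $Y_{ij}$ and $Y_{i'j'}$ is zero if the four indices are distinct. It is nonpositive if $i=j'$ or $j=i'$, since the cells are disjoint and the product vanishes. In the remaining cases it is at most $\sigma^2$ if $(i,j)=(i',j')$, at most
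\[
\int_Q\Big(\int_{Q'}g(x,y)\dd\mu(y)\Big)^2\dd\mu(x)\leq\mu(Q')\sigma^2
\]
if only $i=i'$, and likewise at most $\mu(Q)\sigma^2$ if only $j=j'$. Using \eqref{eq:cells} and $nv\geq1$, we obtain
\[
\E[F_{QQ'}^2]\leq\Big(\frac{\mu(Q)+\mu(Q')}n+\frac2{n^2}\Big)\sigma^2\lesssim\frac{\mu(Q)}n\int_{Q\times Q'}g^2\dd\mu^{\otimes2}.
\]
Dividing by $\mu(Q)$ and summing gives $\E[Z_3^2]\lesssim\frac1n\int g^2\dd\mu^{\otimes2}\lesssim t/(nv)$.

\smallskip
$\bullet$ Finally, $\E[H_Q^2]\leq\frac1n\int_Q\phi^2\dd\mu$ and $\mu(Q)\gtrsim v$, so $\E[Z_4^2]\lesssim t/(nv)$.
\end{proof}

\section{Fine spectral stability}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $t=\lambda_{\ell,\mu}$. Lemma~\ref{lem:gap} gives $t\gtrsim v^3\geq n^{-3}$. We must show that the relative error $\xi=|\lambda_{\ell,\mu_n}-t|/t$ satisfies $\E[\xi^2]\lesssim1/(nv)$. By taking $C_0$ large, we may assume that $2t<c_0$ and $t\leq\inf m$, with $m$ as in \eqref{eq:kernel}.

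The gap condition implies $t<\lambda_{\ell+1,\mu}\leq\lambda_{\infty,\mu}$. So $t$ is an eigenvalue, and
\[
\Lambda_{\ell-1}(\mu)\leq(1-\gamma)t,\qquad\Lambda_\ell(\mu)=t,\qquad\Lambda_{\ell+1}(\mu)\geq(1+\gamma)t.
\]
Let $\phi$ be an associated eigenfunction with $\|\phi\|_\mu=1$. It satisfies $(2m(x)-t)\phi(x)=2\int K(x,y)\phi(y)\dd\mu(y)$. The Cauchy--Schwarz inequality and \eqref{eq:kernel} then give $\phi^2\lesssim1/v$ almost everywhere. Consequently,
\begin{equation}\label{eq:norm}
\E\big[(1-\|\phi\|_n)^2\big]\leq\E\big[(1-\|\phi\|_n^2)^2\big]\leq\frac1n\int\phi^4\dd\mu\lesssim\frac1{nv}.
\end{equation}

\emph{On the event $G$.} Write $t_k=\Lambda_k(\mu_n)$. We claim that
\begin{equation}\label{eq:matching}
t_{\ell-1}\leq(1-\gamma/2)t,\qquad t_\ell\leq2t,\qquad t_{\ell+1}\geq(1+\gamma/2)t.
\end{equation}
The first two bounds follow from Proposition~\ref{prop:crude} with $(\nu,\nu')=(\mu,\mu_n)$. If the third failed, the same proposition with $(\nu,\nu')=(\mu_n,\mu)$ would give $\Lambda_{\ell+1}(\mu)\leq(1+\gamma/4)(1+\gamma/2)t<(1+\gamma)t$, a contradiction. In particular $t_\ell$ is finite, so $t_\ell=\lambda_{\ell,\mu_n}$ and $\xi\leq1$.

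Expand $\phi=\sum_ka_k\psi_k$ in an orthonormal basis of $\Ltwo(\mu_n)$ with $-\Delta_{\mu_n}\psi_k=t_k\psi_k$. For $u=\sum_k\frac{t_k-t}{t_k+t}a_k\psi_k$, the quantities $\cE_n(\phi,u)-t\dotp{\phi,u}_n$ and $\cE_n(u)+t\|u\|_n^2$ are both equal to the sum below. Proposition~\ref{prop:residual} thus gives
\begin{equation}\label{eq:spectral}
\sum_k\frac{(t_k-t)^2}{t_k+t}\,a_k^2\leq tR^2.
\end{equation}
For $k\neq\ell$, \eqref{eq:matching} yields
\begin{equation}\label{eq:far}
|t_k-t|\geq\frac{\gamma t}2,\qquad\text{and hence}\qquad t_k+t\leq|t_k-t|+2t\leq\frac5\gamma|t_k-t|.
\end{equation}
The weight of $a_k^2$ in \eqref{eq:spectral} is therefore at least $\gamma^2t/10$ for $k\neq\ell$, and at least $\xi^2t/3$ for $k=\ell$. As $\xi\leq1$, every weight is at least $\gamma^2\xi^2t/10$, so $\xi\|\phi\|_n\leq4R/\gamma$. Using $\xi\leq1$ again,
\[
\xi=\xi\|\phi\|_n+\xi(1-\|\phi\|_n)\leq\frac{4R}\gamma+\big|1-\|\phi\|_n\big|.
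\]
By Proposition~\ref{prop:residual} and \eqref{eq:norm}, we conclude that $\E[\xi^2\one_G]\lesssim1/(nv)$.

\smallskip
\emph{Outside the event $G$.} Chernoff's bound states that a binomial variable with mean $b$ deviates from $b$ by more than $\beta b$ with probability at most $2e^{-\beta^2b/3}$. There are $O(1/v)=O(n)$ cells, each of mass $\gtrsim v$. So for some $c\gtrsim1$, and for $C_1\geq10/c$,
\[
\Prob(G^c)\lesssim ne^{-cnv}\leq n^{1-cC_1}\leq n^{-9}.
\]
For every sample, $\eta_{\mu_n}(X_i)\geq\eta(0)/n\geq1/(2n)$. Hence $K_n\leq2n$ on pairs of sample points, and $\cE_n(u)\leq4n\|u\|_n^2$ for all $u$. It follows that $\lambda_{\ell,\mu_n}\leq4n$ and $\xi\leq1+4n/t\lesssim n^4$. Thus $\E[\xi^2\one_{G^c}]\lesssim1/n\leq1/(nv)$.

Adding the two bounds and enlarging $C_0$ proves \eqref{eq:main}.
\end{proof}

As in \cite{GTLV25,Div26}, the residual estimate also controls eigenfunctions. Unlike the corresponding statement in \cite{Div26}, the one below does not track the dependence on $\gamma$ and $\omega$.

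\begin{corollary}
In the setting of Theorem~\ref{thm}, let $\phi$ be an eigenfunction of $-\Delta^h_\mu$ for $t=\lambda^h_{\ell,\mu}$, with $\|\phi\|_\mu=1$. Let $\pi$ be the orthogonal projection of $\Ltwo(\mu_n)$ onto the eigenspace of $-\Delta^h_{\mu_n}$ for $\lambda^h_{\ell,\mu_n}$. Then
\[
\E\Big[\cE_{\mu_n}(\phi-\pi\phi)+t\|\phi-\pi\phi\|_{\mu_n}^2\Big]\leq\frac{C\,t}{nv_\mu(h)},
\]
where $C$ depends only on $C_\D$, $\kappa$, $\gamma$ and $\omega$.
\end{corollary}

\begin{proof}
We may again take $h=1$ and $n\geq2$, since $\pi$ is the identity for $n=1$. On $G$, the variable under the expectation is at most $\sum_{k\neq\ell}(t_k+t)a_k^2\leq25tR^2/\gamma^2$, by \eqref{eq:spectral} and \eqref{eq:far}. On $G^c$, which has probability $O(n^{-9})$, it is at most $(4n+t)\|\phi\|_n^2\lesssim n^5t$.
\end{proof}

\end{document}
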